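\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\cX}{\mathscr X}
\newcommand{\VR}{V_{\mathbb R}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\E}{{\rm E}}
\renewcommand{\P}{{\rm P}}
\newcommand{\e}{{\rm e}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\proof}{\noindent{\it Proof}.\ }
\newcommand{\finedim}{\hfill$\blacksquare$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\sc Invariant random fields with partially independent Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
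\maketitle

\begin{abstract}
\noindent Consider a real invariant random field on a homogeneous space of a compact connected group, and its component in a self-conjugated irreducible module. We prove that this component is Gaussian as soon as all its Fourier coefficients but one are independent, provided at least two remain. The group, the module and the self-conjugated basis are arbitrary, and no moment is assumed finite. The result is sharp: on $\bS^2$ one cannot leave out two coefficients. For modules of large dimension we find exactly the subfamilies of coefficients whose independence implies Gaussianity. We also determine the modules of the spheres in which every basis satisfies the mixing condition required in earlier work.
\end{abstract}

\section{Introduction}
A real random field on $\bS^2$ has a development in spherical harmonics
$$
T=\sum_{\ell\ge0}\sum_{m=-\ell}^{\ell}a_{\ell m}Y_{\ell m}\ ,
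$$
and one would like to simulate it by sampling the coefficients $a_{\ell m}$, $m\ge 0$, independently. Baldi and Marinucci \cite{BM} discovered that a rotation invariant field obtained in this way is always Gaussian. Baldi, Marinucci and Varadarajan \cite{BMV} extended the result to homogeneous spaces of compact connected groups. Their proof uses the Skitovich--Darmois theorem and needs a nondegeneracy property of the Fourier basis, now called {\it mixing}.

Baldi and Trapani \cite{BT} proved that on $\bS^2$ all self-conjugated bases are mixing if $\ell\ge2$, and treated $\ell=1$ separately. Thus, in every such basis, independence of the $\ell+1$ coefficients of degree $\ell$ makes the component of degree $\ell$ Gaussian. They also proved mixing on $\bS^3$ for bases associated to a maximal torus. They asked whether the mixing hypothesis can be removed, whether it always holds in dimension larger than $3$, and whether it holds on higher spheres. They also asked whether two independent coordinates are enough to make a random vector Gaussian, when its law is invariant under an irreducible group of rotations.

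Baldi, Marinucci and Trapani \cite{BMT} later considered the case where all the coordinates are independent and equally distributed. The strongest related result known to us is due to Courtade \cite{Cou}, who describes the laws on $\R^d$ that are products with respect to several orthogonal splittings (see \cite{Zhao} for Hilbert spaces). The removal of the mixing hypothesis can be deduced from his theorem, as we explain in Remark \ref{rem-cou}. All these results require the whole law to be a product.

In this paper only a {\it marginal} of the law is assumed to be a product. Our main result, Theorem \ref{main}, holds for every compact connected group, every self-conjugated irreducible module and every self-conjugated basis. It states that one coefficient, chosen at will, can be left out of the independence assumption, as long as two remain. Nothing is assumed about the missing coefficient. On $\bS^2$, therefore, any $\ell$ of the $\ell+1$ coefficients suffice for $\ell\ge2$. This is the best possible: for every $\ell\ge3$ we construct a non-Gaussian invariant field of degree $\ell$ such that any $\ell-1$ of $a_{\ell0},\dots,a_{\ell\ell}$ are independent and Gaussian (Corollary \ref{s2}). For modules of dimension at least $(\dim G+1)^2$, Theorem \ref{criterion} gives a necessary and sufficient condition for an arbitrary subfamily of coefficients.

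We also answer the other questions recalled above. Two independent coordinates are always enough only if the group is transitive on the unit sphere (Theorem \ref{bk}). All self-conjugated bases are mixing on $\bS^r$, $r\ge4$, and bases associated to a maximal torus are mixing for every group, in dimension at least $4$ (Theorem \ref{mix}). On $\bS^3$ there are bases that are not mixing, and they occur exactly in the even degrees (Theorem \ref{s3}).
\medskip

\noindent The paper is organized as follows. Notation is fixed in \S\ref{sec-not}. In \S\ref{sec-mom} we show that a single independence relation makes all moments finite, which turns the problem into one about invariant polynomials. The main theorem is proved in \S\ref{sec-main}, apart from a few small modules treated in \S\ref{sec-small}. Non-Gaussian examples are built in \S\ref{sec-ex}. The mixing condition is the subject of \S\ref{sec-mix} and \S\ref{sec-s3}, and \S\ref{sec-open} lists what is left open.

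\section{Invariant random fields and self-conjugated bases}\label{sec-not}
Let $\cX$ be a homogeneous space of a compact {\it connected} group $G$. Let $T$ be a real, jointly measurable, a.s.\ square integrable random field on $\cX$, such that $T(g\,\cdot)$ has the law of $T$ for every $g\in G$. We fix an irreducible $G$-module $V\subset L^2(\cX)$ with $\overline V=V$ and $d=\dim V>1$. The real functions in $V$ form an irreducible Euclidean $G$-module $\VR$ of dimension $d$.

The orthogonal projection $X=T_V$ of $T$ on $V$ is a random vector of $\VR$. It is {\it invariant}, that is, $gX$ has the law of $X$ for every $g$ (see \cite[\S2]{BT}). Conversely, every invariant random vector of $\VR$ is an invariant random field. Degenerate Gaussian laws count as Gaussian.

We replace $G$ by its image in $SO(\VR)$, a compact connected Lie group with Lie algebra $\fg$. By Schur's lemma its center consists of real scalars. Hence $G$ is semisimple and $d\ge3$. A property holds for {\it generic} $g$ if it holds outside the zero set of a nonzero real analytic function on $G$. Such a zero set has Haar measure $0$, so finitely many generic properties can be imposed at once.

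A {\it self-conjugated basis} is an orthonormal basis $(v_m)_{-\ell\le m\le\ell}$ of $V$ with $v_{-m}=\overline{v_m}$, the index $0$ being absent if $d$ is even. The coefficients $a_m=\langle T,v_m\rangle$ satisfy $a_{-m}=\overline{a_m}$, so we only consider indices $m\ge0$. Let $U_m\subset\VR$ be spanned by the real and imaginary parts of $v_m$. It is a plane for $m>0$ and a line for $m=0$, and $\VR$ is the orthogonal sum of the $U_m$. If $P_m$ is the orthogonal projection on $U_m$, then $a_m$ and $P_mX$ are real linear functions of each other.

Given a nonempty set $M$ of nonnegative indices, we write throughout
$$
W=\bigoplus_{m\in M}U_m\ ,\qquad Z=W^\perp\ ,\qquad k=\dim Z\ ,\qquad GW=\bigcup_{g\in G}gW\ .
$$
\begin{definition}
The set $M$ \emph{forces Gaussianity} if every invariant random vector of $\VR$ whose coefficients $(a_m)_{m\in M}$ are independent is Gaussian.
\end{definition}
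The real and imaginary parts of a coefficient are never assumed independent.

\section{Moments and cumulants of the coefficients}\label{sec-mom}
Tail comparisons are a classical way to obtain moments from independence (see \cite{Bryc}). Here the comparison comes from the group action.

\begin{prop}\label{moments}
Let $X$ be invariant and let $u,v\in\VR$ be unit vectors such that $\langle X,u\rangle$ and $\langle X,v\rangle$ are independent. Then $\E[|X|^p]<\infty$ for every $p>0$.
\end{prop}
\proof
For a unit vector $w$ let
$$
\eta_w(s)=\sup_{|x|=1}\ {\rm Haar}\{g:\ |\langle gx,w\rangle|\le s\}\ .
$$
We have $\eta_w(s)\to0$ as $s\to0$. Otherwise there are $s_j\to0$ and unit vectors $x_j\to x$ for which the sets above have measure at least $\delta>0$. Their upper limit has measure at least $\delta$ and lies in the zero set of $g\mapsto\langle gx,w\rangle$. This is impossible, as the function is analytic and, by irreducibility, nonzero.

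Let $\tau(t)=\P(|X|>t)$. Replacing $X$ by $gX$ and integrating in $g$, we get for $a,t>0$
\begin{equation}\label{slab}
\P\bigl(|\langle X,w\rangle|\le a,\ |X|>t\bigr)\le\eta_w(a/t)\,\tau(t)\ .
\end{equation}
Choose $c\in(0,1)$ with $\eta_v(c)\le\frac12$ and $a>0$ with $\P(|\langle X,u\rangle|\le a)\ge\frac12$. Using \eqref{slab}, independence, and \eqref{slab} again,
\begin{align*}
\tau(t)\le2\,\P\bigl(|\langle X,v\rangle|>ct\bigr)
&\le4\,\P\bigl(|\langle X,v\rangle|>ct,\ |\langle X,u\rangle|\le a\bigr)\\
&\le4\,\eta_u\bigl(a/(ct)\bigr)\,\tau(ct)\ .
\end{align*}
Thus, for every $p$, we have $t^p\tau(t)\le(ct)^p\tau(ct)$ when $t$ is large. By iteration $t^p\tau(t)$ is bounded, and $p$ is arbitrary.
\finedim

Suppose that $X$ is invariant, that $M$ has at least two elements and that $(a_m)_{m\in M}$ are independent. By Proposition \ref{moments} the $n$-th cumulant $\kappa_n(\xi)$ of $\langle X,\xi\rangle$ exists. It is a $G$-invariant homogeneous polynomial of degree $n$ in $\xi\in\VR$, and independence gives
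\begin{equation}\label{add}
\kappa_n(\xi)=\sum_{m\in M}\kappa_n(P_m\xi)\ ,\qquad\xi\in W\ .
\end{equation}

\begin{lemma}\label{marc}
If $\kappa_n$ vanishes on $W$ for all large $n$, then $(a_m)_{m\in M}$ is Gaussian. If moreover $GW$ has nonempty interior, then $X$ is Gaussian.
\end{lemma}
\proof
If a real r.v.\ has only finitely many nonzero cumulants, its moment series converges everywhere, so its characteristic function is the exponential of a polynomial. By Marcinkiewicz's theorem \cite{Mar} this polynomial has degree at most $2$. This gives the first claim. By invariance, $\kappa_n$ vanishes on $GW$ for large $n$. If this set has an interior point then $\kappa_n=0$, and the same argument applies to every $\langle X,\xi\rangle$.
\finedim

\section{Partially independent Fourier coefficients}\label{sec-main}
The following is our main result.

\begin{theorem}\label{main}
Let $G$ be any compact connected group, $V\subset L^2(\cX)$ a self-conjugated irreducible module and $(v_m)_m$ any self-conjugated basis of $V$. Let $M$ be a set of at least two nonnegative indices that omits at most one of them. If $T$ is a real, a.s.\ square integrable, invariant random field whose coefficients $(a_m)_{m\in M}$ are independent, then $T_V$ is Gaussian.
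\end{theorem}

Except in small dimension, it will follow from a statement that allows more coefficients to be omitted.

\begin{theorem}\label{general}
Assume that
\begin{equation}\label{range}
d\ge2k+3\ ,\quad\mbox{and}\quad d\ge(k+1)^2\ \mbox{ or }\ G=SO(3)\ .
\end{equation}
If $X$ is invariant and the coefficients $(a_m)_{m\in M}$ are independent, then these coefficients are Gaussian. If moreover $GW$ has nonempty interior, then $X$ is Gaussian.
\end{theorem}

The hypothesis \eqref{range} is used through the next lemma, whose proof we postpone.

\begin{lemma}\label{transv}
Assume \eqref{range}. Let $j\in\{1,2\}$ and let $A,B\subset\VR$ be subspaces containing $Z$, with $\dim A+\dim B\le2k+2j$. Then $\dim(A\cap gB)<j$ for generic $g$.
\end{lemma}

\noindent{\it Proof} of Theorem \ref{general}.
As $\dim W=d-k\ge3$, the set $M$ has at least two elements and \S\ref{sec-mom} applies. By \eqref{add} and Lemma \ref{marc}, it is enough to show, for each $i\in M$, that $\kappa_n$ vanishes on $U_i$ for large $n$. We eliminate terms by differentiation, as in the proof of the Skitovich--Darmois theorem \cite{KLR}, and we do it in two rounds. No choice made below depends on $n$.

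Put $f_{m,n}=\kappa_n\circ P_m$ and denote by $\partial_h$ the derivative along $h$. Call a finite sequence $F_1,\dots,F_N$ of subspaces of $U_m$ {\it annihilating for $m$} if
$$
\partial_{h_1}\cdots\partial_{h_N}f_{m,n}=0\qquad\mbox{for all $n$ and all } h_1\perp F_1,\ \dots,\ h_N\perp F_N\ .
$$
The sequence whose only term is $U_m$ is annihilating.

{\it The elimination.} Suppose that an annihilating sequence is given for each $m\in M$. Fix $i\in M$ and $g\in G$, and let $S=W\cap gW=(Z+gZ)^\perp$. Invariance and \eqref{add} give
\begin{equation}\label{feq}
\sum_{m\in M}f_{m,n}(\xi)=\sum_{m\in M}f_{m,n}(g^{-1}\xi)\ ,\qquad\xi\in S\ .
\end{equation}
Let $\mathscr F$ be the list, with repetitions, formed by the terms of the sequences of the indices $m\ne i$ and by the images under $g$ of the terms of all the sequences. For each entry $F$ of $\mathscr F$ choose
$$
h_F\in S\cap F^\perp=(Z+gZ+F)^\perp\ .
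$$
The operator $\prod_F\partial_{h_F}$ can be applied to \eqref{feq}, and it kills every term except possibly $f_{i,n}(\xi)$. By Lemma \ref{transv}, $(Z+U_i)\cap gZ=0$ for generic $g$. Then $U_i\cap(Z+gZ)=0$, which means that $P_iS=U_i$. Therefore, for generic $g$,
\begin{equation}\label{kill}
\Bigl(\prod_{F\in\mathscr F}\partial_{P_ih_F}\Bigr)\bigl(\kappa_n|_{U_i}\bigr)=0\qquad\mbox{for all }n\ .
\end{equation}

We have some freedom in the choice of $h_F$. Let $L\subset U_i$ be a subspace of dimension $j\in\{1,2\}$, and let $F$ be an entry of $\mathscr F$ with $\dim F\le j$. We claim that, for generic $g$,
\begin{equation}\label{free}
L\not\subset Z+gZ+F\ ,
\end{equation}
so that $h_F$ can be taken not orthogonal to $L$. If $F=gF'$, set $A=Z+L$ and $B=Z+F'$. If $F$ is a term of the sequence of an index $m\ne i$, set $A=Z+F+L$ and $B=Z$. Should \eqref{free} fail, $A\cap gB$ would map onto $A/Z$ in the first case and onto $A/(Z+F)$ in the second. Both quotients have dimension $j$, so the claim follows from Lemma \ref{transv}.

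{\it First round.} Let $U_i$ be a plane. We use the one-term sequences and $L=U_i$. By \eqref{free} we can choose $g$ and the $h_F$ so that all the $P_ih_F$ are nonzero. Let $L_F$ be the line of $U_i$ orthogonal to $P_ih_F$. If $h\perp L_F$, then $P_ih$ is a multiple of $P_ih_F$. Hence \eqref{kill} says that $(L_F)_{F\in\mathscr F}$ is annihilating for $i$. So every index of $M$ has an annihilating sequence made of {\it lines}, the case $m=0$ being trivial.

{\it Second round.} We now use these sequences of lines. Fix $i\in M$ and let $L_1,\dots,L_N$ be its sequence. For generic $g$, \eqref{free} holds for all the $L_t$ and all $F$. A real vector space is not a finite union of proper subspaces, so each $h_F$ can be chosen orthogonal to none of $L_1,\dots,L_N$.

If $U_i$ is a line, \eqref{kill} says that a derivative of fixed order of $\kappa_n|_{U_i}$ vanishes. If $U_i$ is a plane, pick nonzero vectors $u_t\in U_i$ with $u_t\perp L_t$. Then $\kappa_n|_{U_i}$ is killed by $\partial_{u_1}\cdots\partial_{u_N}$ and by the operator in \eqref{kill}. No $P_ih_F$ is a multiple of a $u_t$, so the symbols of these operators are coprime binary forms. The ideal they generate contains all forms of sufficiently large degree, so all derivatives of some fixed order of $\kappa_n|_{U_i}$ vanish. In both cases $\kappa_n|_{U_i}=0$ for large $n$.
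\finedim

\noindent{\it Proof} of Lemma \ref{transv}.
The conclusion is a lower bound on $\dim(A+gB)$, which is expressed by the nonvanishing of a minor. So it suffices to find one $g$. We use two facts from Jezernik and \v Spenko \cite{JS}, a trace bound and the transversality of $SL_2(\C)$-modules, and we include their short proofs.

Assume $d\ge(k+1)^2$. Let $t(g)=\tr(P_AP_{gB})$, where $P_A,P_{gB}$ are the orthogonal projections. This is the sum of $|P_{gB}x|^2$ over an orthonormal basis of $A$, so $t(g)\ge\dim(A\cap gB)$. By Schur's lemma $\int_GP_{gB}\,dg$ is the scalar $\dim B/d$. Hence
$$
\int_Gt(g)\,dg=\frac{\dim A\,\dim B}d\le\frac{(k+j)^2}d\ \cdotp
$$
For $j=2$ the right-hand side is smaller than $2$: use $d\ge2k+3$ if $k\le1$, and $d\ge(k+1)^2$ if $k\ge2$. For $j=1$ it is at most $1$. It can equal $1$ only if $k\ge2$, and then the continuous function $t$ is at least $2$ at the identity, since $Z\subset A\cap B$. In all cases $t(g)<j$ for some $g$.

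Assume now $G=SO(3)$, so that $V$ is an irreducible $SL_2(\C)$-module. Consider the pairs $(A',B')$ of complex subspaces of $V$, with the same dimensions as $A$ and $B$, such that $\dim(A'\cap gB')\ge j$ for every $g\in SL_2(\C)$. They form a projective variety stable under $SL_2(\C)\times SL_2(\C)$. Borel's theorem \cite[10.4]{Borel} states that a connected solvable linear algebraic group acting on a nonempty projective variety has a fixed point. Apply it to the product of two opposite Borel subgroups. If our variety were nonempty, it would contain the pair in which $A'$ is spanned by the highest weight spaces and $B'$ by the lowest ones. But for this pair
$$
\dim(A'\cap B')\le\max(0,2k+2j-d)<j\ .
$$
So the variety is empty, and we conclude because $SU(2)$ is Zariski dense in $SL_2(\C)$.
\finedim

\begin{lemma}\label{interior}
If $W\subset\VR$ is a subspace of codimension at most $2$, then $GW$ has nonempty interior.
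\end{lemma}
\proof
Shrinking $W$, we may assume $\dim Z=2$. For $w\in W$ consider the linear map $\Phi_w:\fg\to Z$, $\Phi_w(Y)=P_ZYw$. If some $\Phi_w$ is onto, then $(g,w')\mapsto gw'$ is a submersion at $(1,w)$ and we are done.

Otherwise the $\Phi_w$ form a linear space of maps of rank at most $1$. The sum of two maps of rank $1$ with different images and different kernels has rank $2$. So either all the images lie in one line, or all the kernels contain one hyperplane. In the first case some nonzero $z\in Z$ satisfies $\fg z\perp W$. As also $\fg z\perp z$, the stabilizer of $z$ in $\fg$ has codimension at most $1$. In the second case the subalgebra $\{Y:YW\subset W\}$ has codimension at most $1$.

Now $\fg$ has no subalgebra of codimension $1$, since the line orthogonal to it for an invariant scalar product would be central. Hence $G$ fixes $z$ or preserves $W$, against irreducibility.
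\finedim

\noindent{\it Proof} of Theorem \ref{main}.
Here $k\le2$, so $GW$ has nonempty interior, and $d\ge k+3$. If $k=0$, then \eqref{range} holds. If $k=1$, then $d$ is odd, hence $d\ge5$, and \eqref{range} holds. If $k=2$, it holds for $d\ge9$. In these cases we apply Theorem \ref{general}. The remaining case, $k=2$ and $5\le d\le8$, is Proposition \ref{small} below.
\finedim

\begin{remark}\label{rem-cou}\rm
The case $k=0$ removes the mixing hypothesis from \cite[Theorem 4.4]{BT}. It can also be obtained from \cite[Theorem 1 and Proposition 2]{Cou}, by which a law is Gaussian if it is a product along each of the splittings $(E_i,E_i^\perp)$ and $\bigcap_i(E_i\cup E_i^\perp)=\{0\}$. One takes for the $E_i$ translates of a plane $U_m$, and observes that a nonzero orbit, being connected and spanning, cannot lie in $U_m\cup U_m^\perp$. For $k>0$ the hypothesis provides no such splitting of the law of $X$.
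\end{remark}

\section{The modules of small dimension}\label{sec-small}
\begin{prop}\label{small}
If $k=2$ and $5\le d\le8$, then $M$ forces Gaussianity.
\end{prop}
\proof
The module $V$ is of real type. So it is a tensor product of self-dual irreducible modules of the simple factors of $\fg$, an even number of which are quaternionic. From the list of irreducible modules of dimension at most $8$ of the simple Lie algebras, the possibilities are:
\begin{itemize}
\item[a)] $SO(d)$, $G_2\subset SO(7)$, ${\rm Spin}(7)\subset SO(8)$ and $Sp(2)Sp(1)\subset SO(8)$;
\item[b)] $SO(3)$ with $d=7$;
\item[c)] $SO(3)$ with $d=5$;
\item[d)] with $d=8$, the adjoint module of $SU(3)$ and the module $\C^2\otimes\C^4$ of $SU(2)\times SU(2)$.
\end{itemize}
Let $X$ be invariant with $(a_m)_{m\in M}$ independent. The groups in a) are transitive on the unit sphere. Hence $\kappa_n(\xi)=c_n|\xi|^n$, and \eqref{add} gives $c_n=0$ for $n\ge3$. Case b) is covered by Theorem \ref{general} and Lemma \ref{interior}. In the other two cases suppose that $X$ is not Gaussian. By Lemmas \ref{marc} and \ref{interior}, $\kappa_n|_W\ne0$ for infinitely many $n$.
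\medskip

{\it Case} c). We identify $\VR$ with the traceless real symmetric $3\times3$ matrices, with $|\xi|^2=\tr\xi^2$. The invariant polynomials are generated by $|\xi|^2$ and $\det\xi$. Here $W=U_0\oplus U_i$, and $\det$ does not vanish identically on $W$ by Lemma \ref{interior}. Choose unit vectors $u\in U_0$ and $v\in U_i$ such that
$$
q(\theta)=\det(u\cos\theta+v\sin\theta)
$$
is not identically zero. It is then nonconstant, since $q(\theta+\pi)=-q(\theta)$. For $n\ge3$ write $\kappa_n=\sum_jc_j|\xi|^{n-3j}(\det\xi)^j$, where $3j\le n$ and $j\equiv n$ modulo $2$. With $\alpha=\kappa_n(u)$ and $\beta=\kappa_n(v)$, \eqref{add} gives
\begin{equation}\label{trig}
\alpha\cos^n\theta+\beta\sin^n\theta=\sum_jc_j\,q(\theta)^j\ .
\end{equation}
Let $\kappa_n\ne0$, so that $(\alpha,\beta)\ne(0,0)$. Setting $\varepsilon=\e^{-2{\rm i}\theta}$ and $\beta'={\rm i}^{-n}\beta$, the left-hand side is
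$$
2^{-n}\e^{{\rm i}n\theta}\bigl(\alpha(1+\varepsilon)^n+\beta'(1-\varepsilon)^n\bigr)\ .
$$
This trigonometric polynomial has degree $n$ if $\alpha+\beta'\ne0$, and $n-2$ otherwise. Since $n$ can be large, $q$ must have degree $3$. As $q$ is real, we can write
$$
q=q_0\e^{3{\rm i}\theta}(1+q_1\varepsilon+q_2\varepsilon^2+q_3\varepsilon^3)\ ,\qquad q_0\ne0\ ,\quad|q_3|=1\ ,\quad q_2=q_3\overline{q_1}\ .
$$
Let $j$ be the largest index with $c_j\ne0$. On the right of \eqref{trig}, the frequencies $3j$, $3j-2$, $3j-4$ come from $c_jq^j$ alone. We compare them with the left-hand side. If $3j=n-2$ we get $q_1=0$ and $q_2=(n-1)/2$, which contradicts $|q_2|=|q_1|$. So $3j=n$, and then
$$
\binom{3j}2=jq_2+\binom j2q_1^2\ .
$$
This holds for infinitely many $j$, whence $q_1=\pm3$, $q_2=3$ and $q_3=q_1/3$. Thus $q$ is a multiple of $\cos^3\theta$ or of $\sin^3\theta$. Exchanging $u$ and $v$ if necessary, assume the former.

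For every $n\ge3$, near $\theta=\pi/2$, the left-hand side of \eqref{trig} equals $\beta(1-\frac n2\cos^2\theta)+O(|\cos\theta|^3)$, while the right-hand side is constant up to $O(|\cos\theta|^3)$. Hence $\beta=0$. It follows that $\langle X,v\rangle$ is Gaussian and that each $\kappa_n$, $n\ge3$, is a multiple of a power of $\det$. The vectors $gv$ span $\VR$, so the Laplace transform of $X$ is finite everywhere. Since $\kappa_1=0$ and $\kappa_2=\sigma^2|\xi|^2$, its Taylor series shows that
$$
\E\bigl[\e^{\langle X,\xi\rangle}\bigr]=\e^{\sigma^2|\xi|^2/2}\,\Psi(\det\xi)\ ,
$$
with $\Psi$ entire and positive on $\R$.

The logarithm of a Laplace transform is convex. Restrict it to the line
$$
\xi_x=\begin{pmatrix}a&x&0\\x&b&0\\0&0&c\end{pmatrix},\qquad a+b+c=0\ ,
$$
on which $\det\xi_x=abc-cx^2$. The second derivative at $x=0$ gives $c\,(\log\Psi)'(abc)\le\sigma^2$. Given $t\in\R$, for every $c$ with $|c|$ large there are real $a,b$ with $a+b=-c$ and $abc=t$. Letting $c\to\pm\infty$ we find $(\log\Psi)'(t)=0$. So $X$ is Gaussian, a contradiction.
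\medskip

{\it Case} d). These are the isotropy representations of the symmetric spaces $SU(3)$ and $G_2/SO(4)$. Both have rank $2$. The first has three positive restricted roots of multiplicity $2$, the second six of multiplicity $1$. We use two standard consequences (see \cite{Hel}). First, by Chevalley's restriction theorem, the invariant polynomials are the polynomials in $|\xi|^2$ and one form $p$, of degree $3$ or $6$. Second, $\dim\fg\nu\ge5$ for every $\nu\ne0$, with one exception: in the first module, seen as the traceless Hermitian $3\times3$ matrices, $\dim\fg\nu=4$ if $\nu$ has a double eigenvalue.

After relabeling, $W=U_1\oplus U_2\oplus U_3$ and $\kappa_n|_{U_1}\ne0$ for some $n>6$. Write $\kappa_n=Q(|\xi|^2,p)$ and $q=\frac{\partial Q}{\partial p}(|\xi|^2,p)$. Take orthonormal coordinates in each $U_m$. Let $x$ be a coordinate of $U_1$ on which $\kappa_n|_{U_1}$ depends, and $y$ a coordinate of $U_2$. The derivation $D=x\partial_y-y\partial_x$ kills $|\xi|^2$, so on $W$
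$$
q\,Dp=D\kappa_n=x\,\partial_y(\kappa_n\circ P_2)-y\,\partial_x(\kappa_n\circ P_1)\ .
$$
The right-hand side is nonzero, because its two terms have different degrees in the variables of $U_1$. It does not involve the variables of $U_3$, so neither does its factor $q|_W$. By symmetry $q|_W$ does not involve those of $U_2$. Thus $q$ is an invariant form of positive degree whose restriction to $W$ is nonzero and depends only on $P_1\xi$.

For $w$ in a nonempty open subset of $W$, the gradient $\nu=\nabla q(w)$ is therefore a nonzero vector of $U_1\oplus Z$. Invariance gives $\nu\perp\fg w$, that is, $w\perp\fg\nu$. So the semialgebraic set
$$
\Sigma=\bigl\{([\nu],w)\in\mathbb P(U_1\oplus Z)\times W:\ w\perp\fg\nu\bigr\}
$$
has dimension at least $\dim W=6$.

We now bound its dimension by projecting on the first factor. The part with $\nu\in U_1$ has dimension at most $1+4$. If $\nu\notin U_1$, then $\nu$ belongs to $(\fg\nu)^\perp$ but not to $W$, so the fiber has dimension at most $7-\dim\fg\nu$. Those $\nu$ with $\dim\fg\nu\ge5$ thus contribute at most $3+2$. Those with $\dim\fg\nu=4$ lie in a proper algebraic subset of $\mathbb P(U_1\oplus Z)$, because the odd polynomial $\det$ has a nontrivial zero in $U_1\oplus Z$, and such a matrix has distinct eigenvalues. They contribute at most $2+3$. Hence $\dim\Sigma\le5$, a contradiction.
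\finedim

\section{Non-Gaussian examples and the sphere $\bS^2$}\label{sec-ex}
We now show that the condition on $GW$ is necessary. The construction is an invariant version of a device used for the Cram\'er--Wold problem (see \cite{CFR}).

\begin{prop}\label{counter}
Let $G\subset SO(d)$ be a closed subgroup, not necessarily connected, acting irreducibly on $\R^d$, $d\ge2$. Let $W_1,\dots,W_N$ be nonzero subspaces such that each $GW_i$ has empty interior. Then there is a non-Gaussian invariant random vector whose orthogonal projection on each $W_i$ is standard Gaussian.
\end{prop}
\proof
A compact linear group is a real algebraic set, so each $GW_i$ is semialgebraic. A semialgebraic set with empty interior lies in the zero set of a nonzero polynomial \cite[\S2.8]{BCR}. As the $GW_i$ are cones, some nonzero homogeneous polynomial $p_0$ vanishes on all of them. Then $p(\xi)=\int_Gp_0(g\xi)^2\,dg$ is a nonzero even invariant polynomial that vanishes on each $W_i$.

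The function $p(\xi)\e^{-|\xi|^2/4}$ is the Fourier transform of $\widetilde p(x)\e^{-|x|^2}$, where $\widetilde p$ is a real invariant polynomial. As $p(0)=0$, for small $\delta>0$ the function
$$
(2\pi)^{-d/2}\e^{-|x|^2/2}+\delta\,\widetilde p(x)\e^{-|x|^2}
$$
is an invariant probability density. Its characteristic function is $\e^{-|\xi|^2/2}+\delta\,p(\xi)\e^{-|\xi|^2/4}$, which equals $\e^{-|\xi|^2/2}$ on each $W_i$. An invariant Gaussian law is centered with scalar covariance. So if this law were Gaussian it would be standard, and $p$ would vanish.
\finedim

We return to the setting of \S\ref{sec-not}.

\begin{theorem}\label{criterion}
Assume that $d\ge(\dim G+1)^2$, or that $G=SO(3)$ and $d\ge9$. Then, for every self-conjugated basis, $M$ forces Gaussianity if and only if $GW$ has nonempty interior.
\end{theorem}
\proof
Necessity follows from Proposition \ref{counter}. If $GW$, the image of $G\times W$, has nonempty interior, then $k\le\dim G$. As $\dim G\ge3$, \eqref{range} holds and Theorem \ref{general} applies.
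\finedim

For a given semisimple Lie group, the theorem leaves out only finitely many classes of modules. For the spherical harmonics the answer is explicit in every degree. (This basis is self-conjugated up to signs, which do not affect the spaces $U_m$.)

\begin{cor}\label{s2}
Let $\cX=\bS^2$ and consider the spherical harmonics of degree $\ell\ge2$. A set $M\subset\{0,\dots,\ell\}$ forces Gaussianity if and only if it has at least $\ell$ elements. Moreover there is a non-Gaussian invariant random field of degree $\ell$ such that any $\ell-1$ of $a_{\ell0},\dots,a_{\ell\ell}$ are independent and Gaussian.
\end{cor}
\proof
Sufficiency is Theorem \ref{main}. If $M$ omits at least two indices, then $k\ge3$. The space $W$ is stable under the group $SO(2)$ of rotations about the polar axis. So $GW$ is a smooth image of the bundle $SO(3)\times_{SO(2)}W$, of dimension $2+d-k<d$, and has empty interior. Apply Proposition \ref{counter} to all these spaces $W$ at once.
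\finedim

In particular, for $\ell\ge3$ pairwise independence of the coefficients does not imply Gaussianity. A change of basis does not help to improve Theorem \ref{main}: if two positive indices are omitted, then $k\ge4>\dim SO(3)$ and $GW$ has empty interior.

\begin{example}\label{wishart}\rm
Some restriction on $d$ is needed in Theorem \ref{criterion}. The real harmonics of degree $2$ on $\bS^3$ form the module $\R^3\otimes\R^3$ of $SO(3)\times SO(3)$. Choose a basis in which $U_0$ is spanned by $e_1\otimes e_1$ and $U_1$ by $e_2\otimes e_2$, $e_3\otimes e_3$, and let $M=\{0,1\}$. By the singular value decomposition, $GW$ is the whole space. But if $N,N'$ are independent standard Gaussian vectors of $\R^3$, then $X=N\otimes N'$ is invariant and not Gaussian, and its diagonal entries are independent.
\end{example}

We can now answer the question in \cite[\S8]{BT} about the Bernstein--Kac theorem.

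\begin{theorem}\label{bk}
Let $G$ be a closed subgroup of $SO(d)$, $d\ge3$, acting irreducibly. The following are equivalent.

{\rm a)} Every $G$-invariant random vector having two independent coordinates in some orthonormal basis is Gaussian.

{\rm b)} $G$ is transitive on $\bS^{d-1}$.
\end{theorem}
\proof
Under b) the characteristic function is radial, so the law is $SO(d)$-invariant. For this group a) is the classical statement \cite[Proposition 6.3]{BT}.

Assume that b) fails. By Proposition \ref{counter} it suffices to find a plane $W$ such that $GW$ has empty interior. If $G$ is finite, any plane will do. Otherwise take a nontrivial one-parameter subgroup, and an invariant plane $W$ that it rotates. The unit circle of $W$ lies in one orbit of $G$, so $GW$ is the cone over this orbit. The orbit is a compact submanifold of $\bS^{d-1}$ different from the sphere, so its dimension is smaller than $d-1$.
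\finedim

\section{On the validity of the mixing condition}\label{sec-mix}
Mixing is no longer needed for Gaussianity, but its validity was raised in \cite{BT} as a question of independent interest. A self-conjugated basis is {\it mixing} if there are $g\in G$ and indices $0\le m_1<m_2$ such that
$$
|\langle gv_m,v_{m_i}\rangle|\ne|\langle gv_{-m},v_{m_i}\rangle|\qquad\mbox{for all }m>0\mbox{ and }i=1,2\ .
$$
The value $m_1=0$ never works, as $v_0$ is real. For $m,m'>0$ we have, as in \cite[Proposition 5.3]{BT},
$$
|\langle gv_m,v_{m'}\rangle|^2-|\langle gv_{-m},v_{m'}\rangle|^2=\langle g(v_m\wedge v_{-m}),v_{m'}\wedge v_{-m'}\rangle\ .
$$
For a plane $U\subset\VR$ let $R(U)$ be the submodule of $\bigwedge^2V$ generated by $\bigwedge^2U$. By analyticity in $g$, the basis is mixing if and only if {\it there are two indices $m'>0$ such that $R(U_{m'})$ is orthogonal to no $R(U_m)$, $m>0$}.

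Fix a maximal torus and simple roots. Let $\lambda$ be the highest weight of $V$ and $x_\lambda$ a highest weight vector. The {\it support} of $\lambda$ is the set of simple roots not orthogonal to $\lambda$. For a simple root $\alpha$, the weight $\lambda-\alpha$ occurs in $V$ exactly when $\alpha$ is in the support, and then its weight space is a line $\C x_{\lambda-\alpha}$. The vector $x_\lambda\wedge x_{\lambda-\alpha}$ is a highest weight vector and spans the weight space of $\bigwedge^2V$ of weight $2\lambda-\alpha$. So it generates the only irreducible submodule $R_\alpha$ of highest weight $2\lambda-\alpha$.

The next lemma is essentially due to Papadima and Suciu \cite{PS}.

\begin{lemma}\label{ps}
For every plane $U$, the module $R(U)$ contains $R_\alpha$ for some $\alpha$ in the support of $\lambda$.
\end{lemma}
\proof
The complex planes $\Pi\subset V$ with $\bigwedge^2\Pi\subset R(U)$ form a nonempty projective variety, stable under the complexification of $G$. By Borel's theorem one of them is stable under the Borel subgroup. It is spanned by $x_\lambda$ and another weight vector $y$. As $y$ is not a highest weight vector, the root vector of some simple root $\alpha$ maps it to a nonzero vector of $\Pi$, necessarily a multiple of $x_\lambda$. So $y$ has weight $\lambda-\alpha$.
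\finedim

Write $\alpha^*=-w_0\alpha$, where $w_0$ is the longest element of the Weyl group. A basis is {\it associated to a maximal torus} if it consists of weight vectors.

\begin{theorem}\label{mix}
Let $d\ge4$.

{\rm a)} If the support of $\lambda$ is $\{\alpha,\alpha^*\}$, possibly with $\alpha=\alpha^*$, then every self-conjugated basis of $V$ is mixing. This applies to all nontrivial irreducible $SO(r+1)$-modules of $L^2(\bS^r)$, $r\ge4$.

{\rm b)} For every $G$ and $V$, every self-conjugated basis associated to a maximal torus is mixing.
\end{theorem}
\proof
a) The conjugate $\overline{R_\alpha}$ is isomorphic to the dual of $R_\alpha$. Since $-w_0\lambda=\lambda$, its highest weight is $2\lambda-\alpha^*$, so it equals $R_{\alpha^*}$. For a real plane $U$ the module $R(U)$ is stable under conjugation. By Lemma \ref{ps} it therefore contains both $R_\alpha$ and $R_{\alpha^*}$. So no two of the $R(U_m)$ are orthogonal, and there are at least two positive indices. On $\bS^r$, $r\ge4$, the highest weights are multiples of the first fundamental weight.

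b) If $G$ has rank $1$, apply a). Otherwise the Weyl orbit of $\lambda$, which spans the dual of the Lie algebra of the torus, contains at least two pairs $\pm\mu$. These weights have multiplicity one, so each pair corresponds to basis vectors $v_{\pm m}$. For a suitable choice of positive roots, $v_m$ is a highest and $v_{-m}$ a lowest weight vector. The Borel subgroup fixes the line $\C v_m$, and its translates of $v_{-m}$ span $V$. Hence $R(U_m)$ contains $v_m\wedge V$. It then contains $gv_m\wedge V$ for all $g$, so $R(U_m)=\bigwedge^2V$. This gives the two required indices.
\finedim

Parts a) and b) contain Theorems 6.2 and 7.1 of \cite{BT} respectively.

\section{The sphere $\bS^3$}\label{sec-s3}
Let $H_s$ be the $SU(2)$-module of binary forms of degree $s$. The harmonics of degree $s$ on $\bS^3$ form the module $V=H_s\otimes H_s$ of $SU(2)\times SU(2)$, to which Theorem \ref{mix} a) does not apply.

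\begin{theorem}\label{s3}
Let $V\subset L^2(\bS^3)$ be the module of harmonics of degree $s\ge1$. All self-conjugated bases of $V$ are mixing if and only if $s$ is odd.
\end{theorem}

We view $V$ as the space of polynomials of bidegree $(s,s)$ in $(z,w)\in\C^2\times\C^2$. Let $\sigma(z_1,z_2)=(-\overline{z_2},\overline{z_1})$ and $(JP)(z,w)=\overline{P(\sigma z,\sigma w)}$. The map $J$ is antilinear, multiplicative and equivariant, and $J^2=(-1)^{a+b}$ in bidegree $(a,b)$. By Schur's lemma the identification can be chosen so that $\VR$ is the fixed space of $J$.

Let $\tau_{ab}(P,Q)$ be the transvectant of order $a$ in $z$ and $b$ in $w$ (see \cite{Olver}). It is obtained by applying
$$
(\partial_{z_1}\partial_{z_2'}-\partial_{z_2}\partial_{z_1'})^a(\partial_{w_1}\partial_{w_2'}-\partial_{w_2}\partial_{w_1'})^b
$$
to $P(z,w)Q(z',w')$ and setting $z'=z$, $w'=w$. For $a,b\le s$ and $a+b$ odd, it is an equivariant map from $\bigwedge^2V$ to $H_{2s-2a}\otimes H_{2s-2b}$. By the Clebsch--Gordan formula, this module occurs once in $V\otimes V$. So if the same $\tau_{ab}$ is nonzero on a basis of $U$ and on a basis of $U'$, then $R(U)$ and $R(U')$ are not orthogonal. This is the argument used in \cite[Theorem 6.2]{BT} with the Jacobian.

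\begin{lemma}\label{transvect}
Let $s$ be odd and let $P,Q\in\VR$ be linearly independent. If $\tau_{10}(P,Q)=0$, then $s\ge3$ and $\tau_{01}(P,Q)$, $\tau_{21}(P,Q)$, $\tau_{12}(P,Q)$ are all nonzero. The same holds with $z$ and $w$ exchanged.
\end{lemma}

\noindent{\it Proof} of Theorem \ref{s3}.
Let $s$ be odd and let $U,U'\subset\VR$ be planes. Suppose that neither $\tau_{10}$ nor $\tau_{01}$ is nonzero on both. By Lemma \ref{transvect} they cannot vanish on the same plane, so one vanishes on $U$ and the other on $U'$. By the lemma again, $\tau_{21}$ is nonzero on both. Hence $R(U)$ and $R(U')$ are never orthogonal, and every self-conjugated basis is mixing.

Let $s$ be even. Then $H_s$ has a real form $F$, with an orthonormal basis $e_0,\dots,e_s$, and $\VR=F\otimes F$. This space is the orthogonal sum of the line $\R\,e_0\otimes e_0$ and of the planes
$$
e_0\otimes{\rm span}(e_{2i-1},e_{2i})\ ,\qquad{\rm span}(e_{2i-1},e_{2i})\otimes e_j\qquad(1\le i\le s/2,\ 0\le j\le s)\ .
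$$
Take $v_0=e_0\otimes e_0$, and $v_{\pm m}=(x\pm{\rm i}y)/\sqrt2$ for an orthonormal basis $x,y$ of each plane. Consider the orthogonal decomposition into submodules
$$
\textstyle\bigwedge^2(F\otimes F)=({\rm Sym}^2F\otimes\bigwedge^2F)\oplus(\bigwedge^2F\otimes{\rm Sym}^2F)\ .
$$
The line $\bigwedge^2U$ lies in the first summand for planes of the first kind, and in the second summand for the others. So every $R(U_{m'})$ is orthogonal to some $R(U_m)$, and this basis is not mixing.
\finedim

\noindent{\it Proof} of Lemma \ref{transvect}.
Two binary forms of the same degree with zero Jacobian are linearly dependent \cite[Lemma 6.1]{BT}. So $P/Q$ depends only on $w$, and we can write
$$
P=h\,p(w)\ ,\qquad Q=h\,q(w)\ ,
$$
with $p,q$ coprime forms of degree $j\ge1$ and $h$ of bidegree $(s,s-j)$. As $h$ is a greatest common divisor of $P$ and $Q$, $Jh$ is a multiple of $h$.

We claim that $h$ is not a product $h_1(z)h_2(w)$. Otherwise $Jh_1=ch_1$, so $J^2h_1=|c|^2h_1$, whereas $J^2h_1=-h_1$ because $s$ is odd. In particular $j<s$, and so $s\ge3$.

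Set $w=(t,1)$, denote the derivative in $t$ by a prime, and write $\beta_a=\tau_{a0}$. Euler's formula gives
\begin{align*}
\tau_{a1}(P,Q)&=s\bigl(\beta_a(P',Q)-\beta_a(P,Q')\bigr)\ ,\\
\tau_{a2}(P,Q)&=(s-1)\bigl(s\beta_a(P'',Q)-2(s-1)\beta_a(P',Q')+s\beta_a(P,Q'')\bigr)\ .
\end{align*}
The maps $\beta_a$ are $\C[t]$-bilinear, $\beta_0$ and $\beta_2$ are symmetric, and $\beta_1$ is antisymmetric. With $\Delta=p'q-pq'\ne0$ we obtain
\begin{gather*}
\tau_{01}(P,Q)=s\,\Delta\,h^2\ ,\qquad\tau_{21}(P,Q)=s\,\Delta\,\beta_2(h,h)\ ,\\
\tau_{12}(P,Q)=(s-1)(4s-2)\,\Delta\,\beta_1(h',h)\ .
\end{gather*}
The first expression is nonzero. If $\beta_1(h',h)=0$, then $h'/h$ does not depend on $z$, so $h$ is a product, against the claim.

Finally, $\beta_2(h,h)$ is twice the Hessian of $h$ in $z$. Over a field of characteristic $0$, a binary form with zero Hessian is a scalar times a power of a linear form. So $\beta_2(h,h)=0$ would give $h=c(t)L^s$, with $c\in\C(t)$ and $L$ linear in $z$. We may take the coefficients of $L$ to be coprime polynomials in $t$, and then $c$ is a polynomial by Gauss's lemma. The degree of $h$ in $t$ is smaller than $s$, so $L$ does not depend on $t$. Again $h$ would be a product.
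\finedim

\section{Some open questions}\label{sec-open}
Three points are not settled by the results above.
\medskip

\noindent 1) Theorem \ref{criterion} does not cover small modules when several coefficients are omitted, and Example \ref{wishart} shows that there are exceptions. Can they be classified? Can the bound $(\dim G+1)^2$ be replaced by one that is linear in $\dim G$?
\medskip

\noindent 2) Theorem \ref{main} assumes mutual independence of $(a_m)_{m\in M}$. Is it enough that this family splits into two nonempty subfamilies independent of each other? For $k=0$ this is true, by the argument of Remark \ref{rem-cou}.
\medskip

\noindent 3) The group in Theorem \ref{s3} is not simple. If $G$ is simple and $d\ge4$, is every self-conjugated basis mixing? In particular, the question of \cite{BT} for $\cX=SO(r)$, $r\ge5$, is answered here only for the modules and bases of Theorem \ref{mix}.

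\begin{thebibliography}{99}
\bibitem{BM} P.~Baldi and D.~Marinucci, \emph{Some characterizations of the spherical harmonics coefficients for isotropic random fields}, Statist. Probab. Lett. \textbf{77} (2007), 490--496.

\bibitem{BMT} P.~Baldi, D.~Marinucci and S.~Trapani, \emph{Exchangeability and irreducible rotational invariance}, arXiv:2310.19611 (2023).

\bibitem{BMV} P.~Baldi, D.~Marinucci and V.~S. Varadarajan, \emph{On the characterization of isotropic Gaussian fields on homogeneous spaces of compact groups}, Electron. Commun. Probab. \textbf{12} (2007), 291--302.

\bibitem{BT} P.~Baldi and S.~Trapani, \emph{Fourier coefficients of invariant random fields on homogeneous spaces of compact groups}, arXiv:1304.5142 (2013). Statement numbers refer to this version.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{Borel} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, New York, 1991.

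\bibitem{Bryc} W.~Bryc, \emph{The normal distribution. Characterizations with applications}, Lecture Notes in Statistics 100, Springer, New York, 1995.

\bibitem{Cou} T.~A. Courtade, \emph{Rigid characterizations of probability measures through independence, with applications}, arXiv:2403.06615 (2024).

\bibitem{CFR} J.~A. Cuesta-Albertos, R.~Fraiman and T.~Ransford, \emph{A sharp form of the Cram\'er--Wold theorem}, J. Theoret. Probab. \textbf{20} (2007), 201--209.

\bibitem{Hel} S.~Helgason, \emph{Groups and geometric analysis}, Academic Press, Orlando, 1984.

\bibitem{JS} U.~Jezernik and \v S.~\v Spenko, \emph{Additive diameters and covering complexity of irreducible representations}, arXiv:2609.03882 (2026).

\bibitem{KLR} A.~M. Kagan, Yu.~V. Linnik and C.~R. Rao, \emph{Characterization problems in mathematical statistics}, Wiley, New York, 1973.

\bibitem{Mar} J.~Marcinkiewicz, \emph{Sur une propri\'et\'e de la loi de Gauss}, Math. Z. \textbf{44} (1939), 612--618.

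\bibitem{Olver} P.~J. Olver, \emph{Classical invariant theory}, Cambridge University Press, Cambridge, 1999.

\bibitem{PS} S.~Papadima and A.~I. Suciu, \emph{Vanishing resonance and representations of Lie algebras}, J. Reine Angew. Math. \textbf{706} (2015), 83--101.

\bibitem{Zhao} G.~Zhao, \emph{Stochastic operator algebras: intrinsic cumulant geometry}, arXiv:2606.29292 (2026).
\end{thebibliography}
\end{document}
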